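# Stationary lattice polymers: rigidity without regularity, and a fifth family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Noack proved that the four beta–gamma polymers are the only 1+1 dimensional lattice polymers with a product-form stationary law, assuming smooth densities and a smooth, transversal relation $V=h(U)$ between the two weights entering a site. We prove this for every Borel function $h$, with no density, moment, support or transversality assumption. We reach the same conclusion without a functional relation if $U$ and $V$ are independent, or if one of them has all moments. For unrestricted weights the conclusion is false. We construct a new explicit family of stationary polymers, whose members can have any prescribed finite number of moments.

## 1. Introduction

Let $(U_x,V_x)$, $x\in\mathbb N^2$, be independent copies of a random vector $(U,V)\in(0,\infty)^2$. The polymer partition function satisfies $Z_x=U_xZ_{x-e_1}+V_xZ_{x-e_2}$. Its horizontal and vertical ratios have a product-form stationary law when there are positive variables $R_1,R_2$ such that $R_1$, $R_2$, $(U,V)$ are independent and

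$$
\Big(U+V\frac{R_1}{R_2},\;U\frac{R_2}{R_1}+V\Big)\overset d=(R_1,R_2).\tag{1}
$$

Put $T=R_1/R_2$. The ratio of the two entries on the left is again $T$, so (1) is equivalent to

$$
(U+TV,\;T)\overset d=(R_1,\;T).\tag{2}
$$

If one of $R_1,R_2$ is constant, so is the other, and (1) says only that $U/R_1+V/R_2=1$. We exclude this trivial case and call every other solution $(U,V,R_1,R_2)$ a *stationary model*.

Stationary models are preserved by *reflection*, which gives $(V,U,R_2,R_1)$, and by *scaling*, which gives $(k_1U,k_2V,k_1R_1,k_2R_2)$. A *beta–gamma model* is one of the following, up to these operations. Here $a,b,c>0$, and the exponent $-1$ denotes the law of the reciprocal.

| Model | $V$ | $U$ | $R_1$ | $R_2$ |
|---|---|---|---|---|
| inverse-gamma [S] | $U$ | $\mathrm{Ga}^{-1}(a+b,c)$ | $\mathrm{Ga}^{-1}(a,c)$ | $\mathrm{Ga}^{-1}(b,c)$ |
| gamma [CSS, OO] | $1$ | $\mathrm{Ga}(b,c)$ | $\mathrm{Ga}(a+b,c)$ | $\mathrm{Be}^{-1}(a,b)$ |
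| beta [BC, BRS] | $1-U$ | $\mathrm{Be}(b,c)$ | $\mathrm{Be}(a+b,c)$ | $\mathrm{Be}^{-1}(a,b)$ |
| inverse-beta [TL, T] | $U-1$ | $\mathrm{Be}^{-1}(a+b,c)$ | $\mathrm{Be}^{-1}(a,c)$ | $\mathrm{Be}^{-1}(b,a+c)-1$ |

### Previous results

Seppäläinen [S, Lemma 3.2] characterized the case $U=V$. Chaumont and Noack [CN, Theorems 1.2 and 1.4] proved that a stationary model is beta–gamma if all of the following hold:

- $V=h(U)$, with $h$ four times differentiable.
- $R_1,R_2,U$ have densities that are respectively two, two and three times differentiable on open supports $O_1,O_2,O_3$, with $O_3$ connected.
- The map in (1) sends $O_1\times O_2\times O_3$ onto $O_1\times O_2$.
- $r_2/r_1+h'(u)$ never vanishes on $O_1\times O_2\times O_3$.

When $h$ is already known to be affine, they need no densities.

Croydon and Sasada [CS] reorganized the affine case and studied its zero-temperature limits, referring to [CN] for the reduction to affine $h$. Thiery and Le Doussal [TL] obtained the same four models from a different property, Bethe ansatz solvability, under additional assumptions. To my knowledge [CN] is still the strongest characterization by stationarity. It is the one cited in the recent paper [BS].

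### New results

**Theorem 1.** *A stationary model is a beta–gamma model if any one of the following holds.*

*(a) $V=h(U)$ almost surely, or $U=h(V)$ almost surely, for some Borel function $h:(0,\infty)\to(0,\infty)$.*

*(b) $U$ and $V$ are independent.*

*(c) At least one of $U,V$ has finite moments of all positive orders.*

*Moreover, in every stationary model that is not beta–gamma, $P(U>r)$ and $P(V>r)$ are regularly varying at infinity with the same negative index.*

Part (a) removes every regularity hypothesis from [CN]. Parts (b) and (c) cover joint laws outside its setting. In particular, the standard polymer with nonconstant i.i.d. edge weights never has a product-form stationary law.

Some hypothesis is necessary. Fix $\theta>0$ and $c\in\mathbb R$. Let $\zeta_1,\zeta_2,\dots$ be independent Cauchy variables with location $c$ and scale $1$. Independently, let $\xi_1,\xi_2,\dots$ be independent and uniform on $(0,1)$. Put $W_i=\xi_i\prod_{j<i}(1-\xi_j)$, write $x_\pm=\max(\pm x,0)$, and define

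$$
U=\sum_{i\ge1}W_i\,(\zeta_i)_+^{1/\theta},\qquad V=\sum_{i\ge1}W_i\,(\zeta_i)_-^{1/\theta}.\tag{3}
$$

**Theorem 2.** *The vector (3) has a Lebesgue density on $(0,\infty)^2$ and finite moments of every order in $(0,\theta)$. For all $p,q>0$ with $p+q=\theta$, the laws*

$$
P(R_1\in dr)=\frac{r^qP(U\in dr)}{EU^q},\qquad P(R_2\in dr)=\frac{r^pP(V\in dr)}{EV^p}
$$

*give a stationary model.*

These models are not beta–gamma, since their weights do not lie on a line. Since $\theta$ is arbitrary, no fixed finite number of moments suffices in Theorem 1(c). We do not claim to classify all models outside (a)–(c).

We use standard facts on regular variation [BGT; F, §VIII.8]. We also use *Landau's theorem*: for a positive measure $m$, a finite endpoint of the real interval of convergence of $\int x^z\,m(dx)$ is a singular point of this function [W, §II.5]. Constants $C$ may change from line to line.

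## 2. The new family: proof of Theorem 2

We have $\sum W_i=1$ and $EW_i^s=(1+s)^{-i}$. Also $E|\zeta_1|^{s/\theta}<\infty$ for $0<s<\theta$. The moment claim follows from subadditivity if $s\le1$, and from Jensen's inequality if $s\ge1$.

Condition on the $W_i$ and on the signs of the $\zeta_i$. Both signs occur, so $U$ and $V$ are then positive, independent and absolutely continuous. Hence $(U,V)$ has a density.

Let $X,X_1,X_2,\dots\ge0$ be i.i.d., independent of the $W_i$, with $E\log(1+X)<\infty$. Then $\sum W_iX_i$ is the mean of a Dirichlet process of total mass one [Se]. The Cifarelli–Regazzini identity [CR, LR] states that

$$
E\frac1{z+\sum W_iX_i}=\exp\big(-E\log(z+X)\big),\qquad z\notin(-\infty,0].
$$

Suppose that the law of $X$ has a locally bounded density on $(0,\infty)$; an atom at $0$ is allowed. The right side then has continuous boundary values on either side of the negative axis. By Stieltjes inversion, the density of $\sum W_iX_i$ with respect to $dr/r$ on $(0,\infty)$ is

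$$
\frac1\pi\sin\big(\pi P(X>r)\big)\exp\big(-E\log|1-X/r|\big).\tag{4}
$$

Let $f_\pm$ be the density (4) for $X=\zeta_\pm^{1/\theta}$. These are the densities of $U$ and $V$. Put $\vartheta_\pm(r)=\pi P(\zeta_\pm>r^\theta)$. The Cauchy law gives

$$
\cot\vartheta_\pm(r)=r^\theta\mp c.
$$

For $t>0$, the variable $U+tV$ corresponds to $X=\zeta_+^{1/\theta}+t\zeta_-^{1/\theta}$. At most one summand is nonzero. Therefore $\pi P(X>r)=\vartheta_+(r)+\vartheta_-(r/t)$, and the exponential in (4) factorizes. Using $\sin(x+y)=\sin x\sin y\,(\cot x+\cot y)$, we find that $U+tV$ has density

$$
g_t(r)=\pi\,r^\theta(1+t^{-\theta})\,f_+(r)f_-(r/t)
$$

with respect to $dr/r$.

The density of $(R_1,T)$ with respect to $dr\,dt/(rt)$ is proportional to

$$
r^q(r/t)^pf_+(r)f_-(r/t)=\frac{t^q}{\pi(1+t^\theta)}\,g_t(r).
$$

So the conditional law of $R_1$ given $T=t$ is the law of $U+tV$. This is (2). ∎

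## 3. Weights on a line

Call $(U,V)$ *collinear* if it lies almost surely on a fixed line.

**Proposition 3.** *A stationary model with collinear weights is beta–gamma.*

*Proof.* By [CN, Theorem 1.4], a stationary model with $V=a+bU$ is beta–gamma under these conditions:

- $R_1,R_2,U$ are nonconstant and take values in sets $O_1,O_2,O_3\subset(0,\infty)$, with $a+bu>0$ on $O_3$;
- the map in (1) sends $O_1\times O_2\times O_3$ onto $O_1\times O_2$;
- $-b\notin O_2/O_1$.

We check that these conditions are automatic. After reflection and scaling, $V=a+bU$ with $(a,b)$ as in the following table.

| $(a,b)$ | $O_1=O_3$ | $O_2$ |
|---|---|---|
| $(0,1)$ | $(0,\infty)$ | $(0,\infty)$ |
| $(1,0)$ | $(0,\infty)$ | $(1,\infty)$ |
| $(-1,1)$ | $(1,\infty)$ | $(0,\infty)$ |
| $(1,-1)$ | $(0,1)$ | $(1,\infty)$ |

In the first three rows, (1) shows that the variables lie in the stated sets. In the last row, $U+TV-1=V(T-1)$ and $U/T+V-1=U(1/T-1)$. Hence $\operatorname{sgn}(R_1-1)=-\operatorname{sgn}(R_2-1)$ almost surely. By independence these signs are constant. They are nonzero because $R_1$ is nonconstant. After a further reflection if necessary, the variables lie in the stated sets.

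In each row, $-b\notin O_2/O_1$ and the map takes values in $O_1\times O_2$. It is onto, because $u=r_1(r_2-a)/(r_2+br_1)$ lies in $O_3$ and the map sends $(r_1,r_2,u)$ to $(r_1,r_2)$.

Finally, if $U$ were constant, then $V$ would be constant and (1) would give $U/R_1+V/R_2=1$. This is impossible for independent nonconstant $R_1,R_2$. ∎

**From now on we fix a stationary model whose weights are not collinear.** In particular, $U$ and $V$ are nonconstant. We prove the tail statement of Theorem 1 and show that each of (a)–(c) is impossible.

## 4. Power tails

Let $\mu$ be the law of $R_1$ and $\varrho$ the law of $U$.

**Lemma 4.** *There is $q>0$ such that $P(R_2>r)$ is regularly varying with index $-q$, $ER_1^{-q}<\infty$, and*

$$
\varrho(dr)=r^{-q}\mu(dr)\big/ER_1^{-q}.\tag{5}
$$

*Moreover, for every $\psi\in C_c(0,\infty)$,*

$$
E[\psi(U)U^{iy}]\to0\qquad\text{as }|y|\to\infty.\tag{6}
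$$

*In particular, $U$ has no atoms.*

*Proof.* First, $\operatorname{ess\,inf}T=0$. Indeed, suppose it equals $t_0>0$. Then $r_0=\operatorname{ess\,inf}R_1$ is positive and $\operatorname{ess\,sup}R_2=r_0/t_0$. On the event $T<t_0(1+\delta)$ we have $r_0\le R_1\le r_0(1+\delta)$. Conditioning (2) on this event and letting $\delta\to0$ gives $U+t_0V=r_0$, which is excluded.

Put $L(x)=Ee^{-x/R_2}$ and $N(x)=Ee^{-xT}$. Let $P_x$ be the probability measure with density $e^{-xT}/N(x)$. Under $P_x$, equation (2) still holds, and $(U,V)$ keeps its law and remains independent of $T$. As $x\to\infty$, $T\to0$ in $P_x$-probability. The law of $R_1$ under $P_x$ is $w_x\mu$, where

$$
w_x(r)=L(xr)/N(x).
$$

Thus $w_x\mu\to\varrho$ weakly.

Choose $a<b$ with $P(U<a)>0$ and $P(U>b)>0$. Weak convergence gives $\mu((0,a))>0$. Since $w_x$ is decreasing,

$$
w_x(a)\le\frac1{\mu((0,a))},\qquad\liminf_{x\to\infty}w_x(b)\ge P(U>b).
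$$

So $L(bx)/L(ax)$ is bounded below for large $x$. Iterating this bound shows that, on each compact subset of $(0,\infty)$, the functions $w_x$ are eventually bounded above and away from zero.

The $w_x$ are also convex. Every sequence $x\to\infty$ therefore has a subsequence along which $w_x$ converges locally uniformly to a continuous positive function $w$, and then $\varrho=w\mu$. This equation determines $w$ on the support $\Sigma$ of $\mu$ in $(0,\infty)$. Hence $w_x(r)$ has a positive finite limit for every $r\in\Sigma$.

The numbers $s$ for which $L(sx)/L(x)$ has a positive finite limit form a multiplicative group containing $\Sigma/\Sigma$. Fix $(u,v)\in(0,\infty)^2$ in the support of $(U,V)$. By (2), $u+tv\in\Sigma$ for arbitrarily small $t>0$, and so also $u\in\Sigma$. The group thus has elements different from $1$ and arbitrarily close to $1$, so it is dense.

On this group the limit is a nonincreasing homomorphism, hence equal to $s^{-q}$ for some $q\ge0$. By monotonicity, $L(sx)/L(x)\to s^{-q}$ for all $s>0$. This proves (5). If $q=0$, then $U\overset d=R_1\overset d=U+TV$, which is impossible. Karamata's Tauberian theorem now gives the tail of $R_2$.

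For (6), Scheffé's lemma shows that $w_x\mu\to\varrho$ in total variation. The function $N$ is also regularly varying with index $-q$, so

$$
E_xe^{-sxT}=N(x+sx)/N(x)\to(1+s)^{-q}.
$$

Thus $xT$ converges in law to a gamma variable of shape $q$. Realize this convergence almost surely, independently of $(U,V)$. Fix $k>0$, take $x=y/k$, and let $y\to\infty$. By bounded convergence,

$$
\begin{aligned}
E[\psi(U)U^{iy}]&=E_x[\psi(U+TV)(U+TV)^{iy}]+o(1)\\
&=E\big[\psi(U)U^{iy}(1-ikV/U)^{-q}\big]+o(1).
\end{aligned}
$$

The last expectation has modulus at most $\|\psi\|_\infty E|1-ikV/U|^{-q}$, which tends to zero as $k\to\infty$. Negative $y$ follow by conjugation. Wiener's lemma then shows that $U$ has no atoms. ∎

By reflection, $P(R_1>r)$ is regularly varying with some index $-p<0$, and the law of $V$ is proportional to $r^{-p}P(R_2\in dr)$. Integration by parts and Karamata's theorem, applied to this formula and to (5), show that $P(U>r)$ and $P(V>r)$ are both regularly varying with index $-\theta$, where $\theta=p+q$.

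**This proves Theorem 1(c) and the final assertion of Theorem 1.**

## 5. A Mellin identity

Define

$$
H_\phi(t)=E\phi(U+tV),\qquad\lambda(dt)=t^{-q}P(T\in dt),
$$

$$
\Lambda(z)=\int t^{-z}\lambda(dt),\qquad K(z)=ER_1^{-q}\;ER_2^{q+z}.
$$

Computing $E[\phi(R_1)T^{-q-z}]$ once by (2), and once by independence and (5), gives

$$
\int H_\phi(t)\,t^{-z}\lambda(dt)=K(z)\,E[\phi(U)U^{-z}].\tag{7}
$$

This holds in $[0,\infty]$ for $\phi\ge0$ and real $z$. It also holds, with absolute convergence, for bounded $\phi$ and $-q\le\Re z<0$.

**Lemma 5.** *After multiplying $\lambda$ and $K$ by a common positive constant, $K$ and $\Lambda$ continue meromorphically near $0$, each with a simple pole of residue $-1$. There is $\eta\in(0,1)$ such that $EU^{-\eta}<\infty$ and*

$$
\Big|\int f(k+\log t)\Big(\lambda(dt)-\frac{dt}t\Big)\Big|\le C\|f\|_{C^\sigma}e^{-\eta\sigma k}\tag{8}
$$

*for all $k\ge0$, $0<\sigma\le1$, and $\sigma$-Hölder functions $f$ supported in $[-1,1]$.*

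*Proof.* Fix $0<\gamma<\min(q,1)$. Since $V\le U/T+V\overset d=R_2$, we have $EV^\gamma<\infty$. For $\phi\in C_c^\infty(0,\infty)$ it follows that

$$
|H_\phi(t)-H_\phi(0)|\le C\|\phi\|_{C^1}\min(1,t^\gamma).
$$

So $S_\phi(z)=\int(H_\phi(t)-H_\phi(0))t^{-z}\lambda(dt)$ is holomorphic for $-q<\Re z<\gamma$. On closed substrips it is bounded by $C\|\phi\|_{C^1}$. By (7),

$$
K(z)E[\phi(U)U^{-z}]-\Lambda(z)E\phi(U)=S_\phi(z).\tag{9}
$$

Fix $0\le\chi\in C_c^\infty(0,\infty)$ with $E\chi(U)=1$, and put

$$
m(w)=E[\chi(U)U^{-w}],\qquad\phi_w(u)=\chi(u)\,\overline{\big(u^{-w}-m(w)\big)}.
$$

Then $E\phi_w(U)=0$, and

$$
v(w):=E[\phi_w(U)U^{-w}]=E[\chi(U)U^{-2\Re w}]-|m(w)|^2.
$$

This is a variance. It is positive for $w\ne0$, because $U$ has no atoms. Hence (9) with $\phi=\phi_w$ continues $K$ meromorphically to $-q<\Re z<\gamma$, with no pole at $w$.

In the strip $-q/2\le\Re w\le\gamma/2$, (6) and equicontinuity in $\Re w$ give $m(w)\to0$ uniformly as $|\Im w|\to\infty$. Thus $v(w)$ is bounded below there for $|\Im w|\ge1$, and

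$$
|K(w)|=|S_{\phi_w}(w)|/v(w)\le C|w|.
$$

To examine $z=0$, take $\phi(u)=\chi(u)(\log u-E[\chi(U)\log U])$. Then $E[\phi(U)U^{-z}]$ has a simple zero at $0$, so $K$ has at most a simple pole. The pole is present by Landau's theorem and the tail of $R_2$. Its residue is negative, since $K>0$ on $(-q,0)$. Normalize the residue to $-1$.

The function $\Lambda=Km-S_\chi$ has the same single pole, the same residue and the same growth bound. By (7), $EU^{-z}=\Lambda(z)/K(z)$, which is holomorphic near $0$. Landau's theorem gives a finite negative moment of $U$.

Let $f\in C^3$ be supported in $[-2,2]$, and put $\hat f(z)=\int f(x)e^{zx}dx$. Fourier inversion and a contour shift to $\Re z=\gamma/2$ give

$$
\begin{aligned}
\int f(k+\log t)\lambda(dt)&=\frac1{2\pi i}\int_{\Re z=-q/2}\hat f(z)e^{-kz}\Lambda(z)\,dz\\
&=\int f(x)\,dx+O\big(\|f\|_{C^3}e^{-\gamma k/2}\big).
\end{aligned}
$$

In particular, $\lambda([e^{-k-2},e^{-k+2}])$ is bounded for $k\ge0$.

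Now let $f$ be as in (8), and mollify it at scale $\delta\le1$. The left side of (8) is at most $C\|f\|_{C^\sigma}(\delta^\sigma+\delta^{-3}e^{-\gamma k/2})$. Take $\delta=e^{-\gamma k/8}$, and choose $\eta\le\gamma/8$ small enough that $EU^{-\eta}<\infty$. ∎

## 6. Independent weights: proof of Theorem 1(b)

Suppose that $U$ and $V$ are independent. Their tails are regularly varying with index $-\theta$, so for each $t>0$,

$$
P(U+tV>r)\sim P(U>r)+t^\theta P(V>r)
$$

(see [F, §VIII.8]). Choose a sequence $r\to\infty$ along which $P(U>r)/(P(U>r)+P(V>r))$ has a limit $\beta\in[0,1]$. Let $0\le f\in C_c(0,\infty)$ be nonzero. By (2) and dominated convergence, using monotonicity in $t$,

$$
\frac{E[f(T);R_1>r]}{P(U>r)+P(V>r)}\to E\big[f(T)\big(\beta+(1-\beta)T^\theta\big)\big].
$$

On the other hand, regular variation gives $Ef(x/R_2)\sim qP(R_2>x)\int f(t)t^{q-1}dt$ as $x\to\infty$. Therefore

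$$
E[f(T);R_1>r]\sim q\int_{(r,\infty)}P(R_2>x)\,\mu(dx)\cdot\int f(t)t^{q-1}dt.
$$

Comparing the two formulas for all $f$ gives constants $k_1,k_2\ge0$ with

$$
dt/t=(k_1+k_2t^\theta)\,\lambda(dt).
$$

By Lemma 5 and reflection, $EU^{-a}$ and $EV^{-b}$ are finite for small $a,b>0$. Integrate $t^bE(U+tV)^{-a-b}$ against both measures. The beta integral on the left, and (7) on the right, give

$$
\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\,EU^{-a}\,EV^{-b}=k_1K(-b)\,EU^{-a}+k_2K(-b-\theta)\,EU^{\theta-a}.
$$

Terms with zero coefficient are omitted. The other terms are finite because the left side is.

Thus the functions $a\mapsto1/\Gamma(a+b)$, for small $b>0$, span a space of dimension at most two on an interval of $a$. Any three of them are linearly dependent there, and hence on $\mathbb C$. This contradicts $\Gamma(a+b)\sim a^b\Gamma(a)$ as $a\to\infty$. ∎

## 7. Measurable graphs: proof of Theorem 1(a)

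By reflection, assume that $V=h(U)$. The function $h$ may be unbounded on every interval, so we cannot yet expand $H_\phi$ to all orders at $t=0$. Put

$$
\alpha=\sup\{s>0:\ E[V^s;U\le M]<\infty\text{ for every }M<\infty\}\in[q,\infty].
$$

Step 1 extracts an identity for each integer below $\alpha$. Step 2 proves that $\alpha=\infty$. Step 3 shows that these identities force collinearity.

Let $\mathcal D$ be the space of smooth compactly supported functions on $[0,\infty)$. They need not vanish at $0$. Write $\mathcal D_0=C_c^\infty(0,\infty)$.

### Step 1. Identities below order $\alpha$

Let $s\in(0,\alpha)$ be a noninteger, and put $n=\lfloor s\rfloor$. For $\phi\in\mathcal D$ define

$$
m_j(\phi)=\frac1{j!}E[V^j\phi^{(j)}(U)],\qquad F_\phi(t)=H_\phi(t)-\sum_{j=0}^nm_j(\phi)t^j.
$$

If $\phi$ is supported in $[0,M]$, only the event $U\le M$ contributes. Taylor's formula gives

$$
|F_\phi(t)|\le C_M\|\phi\|_{C^s}t^s,\tag{10}
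$$

where $C^s$ denotes the usual Hölder space.

The function $\Lambda_0(z)=\int_{(0,1]}t^{-z}\lambda(dt)$ is holomorphic for $\Re z<0$, and $\Lambda-\Lambda_0$ is holomorphic for $\Re z>-q$. Identity (7) becomes

$$
\begin{aligned}
K(z)E[\phi(U)U^{-z}]={}&\sum_{j=0}^nm_j(\phi)\Lambda_0(z-j)\\
&+\int_{(0,1]}F_\phi(t)t^{-z}\lambda(dt)+\int_{(1,\infty)}H_\phi(t)t^{-z}\lambda(dt).
\end{aligned}\tag{11}
$$

The last two integrals are holomorphic for $-q<\Re z<s$.

For $\phi\in\mathcal D_0$, the function $E[\phi(U)U^{-z}]$ is entire. For each $z_0\ne0$, the functionals $E[\phi(U)U^{-z_0}]$ and $m_0(\phi)$ are linearly independent on $\mathcal D_0$, because $U$ has no atoms. Using two test functions, we can therefore solve (11) for $K(z)$ and $\Lambda_0(z)$ in terms of $\Lambda_0(z-1),\dots,\Lambda_0(z-n)$. The determinant is entire and is nonzero at $z_0$.

Proceed through successive strips of width one, using Lemma 5 at $0$, and let $s\uparrow\alpha$. This shows that $K$ and $\Lambda_0$ are meromorphic for $-q<\Re z<\alpha$. Their poles are at most simple and lie at nonnegative integers.

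Denote their residues at $n$ by $-c_n$ and $-d_n$. These numbers are real, and $c_0=d_0=1$. Taking residues in (11) gives

$$
c_nE[\phi(U)U^{-n}]=\sum_{j=0}^nd_{n-j}m_j(\phi),\qquad\phi\in\mathcal D_0,\quad0\le n<\alpha.\tag{12}
$$

### Step 2. Proof that $\alpha=\infty$

Suppose that $\alpha<\infty$. We show that a singularity of $z\mapsto E[V^z\psi(U)]$ at $\alpha$ can come only from finitely many scalar functions that do not depend on $\psi$. Testing on a set where $h$ is bounded then shows that these functions are regular.

Put $n=\lceil\alpha\rceil-1$. Choose $s\in(n,\alpha)$ such that $s+\eta\sigma>\alpha$, where $\sigma=\min(s,1)$. Let $\Delta$ be an open disc centred at $\alpha$ whose closure lies in the strip $s<\Re z<s+\eta\sigma$. Put $\Delta^-=\Delta\cap\{\Re z<\alpha\}$.

Call a family $(Q_z)_{z\in\Delta}$ of linear functionals on $\mathcal D$ *good* if $Q_z(\phi)$ is holomorphic in $z$ and, for every $M$,

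$$
|Q_z(\phi)|\le C_M\|\phi\|_{C^s}\qquad(z\in\Delta,\ \operatorname{supp}\phi\subset[0,M]).
$$

**Replacing $\lambda$ by $dt/t$.** Consider

$$
\int_{(0,1]}F_\phi(t)t^{-z}\big(\lambda(dt)-dt/t\big).\tag{13}
$$

This converges absolutely on $\Delta^-$, by (10) with exponents close to $\alpha$. We claim that it extends to a good family.

If $s<1$, then $|F_\phi(t)-F_\phi(t')|\le C_M\|\phi\|_{C^s}|t-t'|^s$. If $s>1$, then $|F_\phi'(t)|\le C_M\|\phi\|_{C^s}t^{s-1}$. Together with (10), these bounds show that $x\mapsto F_\phi(e^{x-k})$ has $C^\sigma[-1,1]$ norm at most $C_M\|\phi\|_{C^s}e^{-sk}$.

Split (13) using a smooth partition of unity in $\log t$, formed by integer translates of a function supported in $[-1,1]$. For $k\ge1$, the piece at $t\asymp e^{-k}$ is entire in $z$. By (8), it is bounded on $\Delta$ by

$$
C_M\|\phi\|_{C^s}\,e^{-k(s+\eta\sigma-\Re z)}.
$$

These bounds are uniformly summable. The remaining piece near $t=1$ is good by (10). This proves the claim.

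**A fractional derivative.** For $n<\Re z<n+1$, the Marchaud derivative is

$$
D^z\phi(u)=\frac1{\Gamma(-z)}\int_0^\infty\Big(\phi(u+x)-\sum_{j=0}^n\phi^{(j)}(u)\frac{x^j}{j!}\Big)x^{-z-1}dx.
$$

Fubini's theorem and the substitution $x=tV$ give

$$
\int_0^\infty F_\phi(t)t^{-z-1}dt=\Gamma(-z)\,E[V^zD^z\phi(U)],\qquad z\in\Delta^-.
$$

The part of this integral over $t>1$ is good, since $|F_\phi(t)|\le C_M\|\phi\|_{C^s}t^n$ there. The last integral in (11) is also good. So is $m_j(\phi)\Lambda_0(z-j)/\Gamma(-z)$ for $1\le j\le n$, because the zeros of $1/\Gamma(-z)$ cancel the possible poles.

Suppose that $\phi^{(j)}(0)=0$ for $0\le j\le n$. Then $E[\phi(U)U^{-z}]$ is holomorphic for $\Re z<n+1$, and (11) continues to $\Delta^-$. Dividing it by $\Gamma(-z)$, we obtain

$$
E[V^zD^z\phi(U)]=\frac{K(z)}{\Gamma(-z)}E[\phi(U)U^{-z}]-\frac{\Lambda_0(z)}{\Gamma(-z)}E\phi(U)+Q_z(\phi),\tag{14}
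$$

where $Q$ is good.

To treat general $\phi$, fix $\chi_0,\dots,\chi_n\in\mathcal D$ with $\chi_j^{(i)}(0)=\delta_{ij}$ for $i,j\le n$. Put $\phi^\circ=\phi-\sum_j\phi^{(j)}(0)\chi_j$, and define

$$
\begin{gathered}
\ell_{j,z}(\phi)=\phi^{(j)}(0)\quad(0\le j\le n),\\
\ell_{n+1,z}(\phi)=E\phi^\circ(U),\qquad\ell_{n+2,z}(\phi)=E[\phi^\circ(U)U^{-z}].
\end{gathered}
$$

All these families are good. For the last one, use $|\phi^\circ(u)|\le C\|\phi\|_{C^s}u^s$ and $EU^{-\eta}<\infty$. They are linearly independent at $z=\alpha$, as one sees by testing first on $\mathcal D_0$ and then on the $\chi_j$.

Applying (14) to $\phi^\circ$ gives

$$
E[V^zD^z\phi(U)]=\sum_{i=0}^{n+2}a_i(z)\ell_{i,z}(\phi)+\widetilde Q_z(\phi),\qquad\phi\in\mathcal D,\quad z\in\Delta^-.\tag{15}
$$

Here $\widetilde Q_z(\phi)=Q_z(\phi^\circ)$ is good. The scalar functions $a_i$ do not depend on $\phi$; for $j\le n$ they are $a_j(z)=E[V^zD^z\chi_j(U)]$.

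**Measurable test functions.** The Weyl integral

$$
I^z\psi(u)=\frac1{\Gamma(z)}\int_0^\infty\psi(u+x)x^{z-1}dx,\qquad\Re z>0,
$$

satisfies $I^zI^w=I^{z+w}$, and $I^1$ inverts $-d/du$ on $\mathcal D$. So $I^z$ is a bijection of $\mathcal D$. Integration by parts gives $D^z=I^{n+1-z}(-d/du)^{n+1}$, hence $D^zI^z\psi=\psi$ for $z\in\Delta^-$.

Choose $1<b<\infty$ so large that $\Re z>s+1/b$ on $\overline\Delta$. For $\psi$ supported in $[0,M]$, the function $I^z\psi$ is supported there too, and

$$
\|I^z\psi\|_{C^s}\le C_M\|\psi\|_{L^b},\qquad z\in\Delta.
$$

This standard bound follows from Hölder's inequality, applied to the kernels $x_+^{z-j-1}$ for $j\le n$ and to differences of translates of $x_+^{z-n-1}$. The dependence on $z$ is holomorphic in $C^s$.

Consequently $\ell_{i,z}I^z$ and $\widetilde Q_zI^z$ extend to holomorphic families of bounded functionals on each $L^b[0,M]$. Taking $\phi=I^z\psi$ in (15) gives

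$$
E[V^z\psi(U)]=\sum_{i=0}^{n+2}a_i(z)\,\ell_{i,z}(I^z\psi)+\widetilde Q_z(I^z\psi),\qquad z\in\Delta^-.\tag{16}
$$

Initially $\psi\in\mathcal D$. Both sides integrate $\psi$ against a locally finite complex measure, the right side by $L^b$ duality. Hence (16) holds for every bounded Borel $\psi$ of bounded support.

Choose $\psi_0,\dots,\psi_{n+2}\in\mathcal D$ such that the matrix $(\ell_{i,\alpha}(I^\alpha\psi_k))_{i,k}$ is invertible. Since $h$ is finite, $\psi_k\mathbf 1_{\{h\le N\}}\to\psi_k$ in $L^b$ as $N\to\infty$. For large $N$, the matrix therefore remains invertible when the $\psi_k$ are replaced by these truncations.

For the truncated functions, the left side of (16) is holomorphic on all of $\Re z>0$, because $V=h(U)\le N$ wherever the integrand is nonzero. By Cramer's rule, every $a_i$ extends holomorphically to a disc $\Delta'\subset\Delta$ centred at $\alpha$.

Now take $\psi=\mathbf 1_{[0,M]}$ in (16). For every $M$, the function $E[V^z;U\le M]$ extends holomorphically to the same disc $\Delta'$. By Landau's theorem, this expectation is finite at every real point of $\Delta'$. This contradicts the definition of $\alpha$. Hence $\alpha=\infty$.

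### Step 3. The graph lies on a line

**Smoothness.** The measures $\varrho_j=h^j\varrho$ are now locally finite, and (12) holds for all $n$. Define the formal power series $A(t)=\log\sum c_nt^n$ and $B(t)=\log\sum d_nt^n$. The identities (12) say that

$$
\sum_{j\ge0}\frac{(-t)^j}{j!}\varrho_j^{(j)}=e^{A(t/u)-B(t)}\varrho,\tag{17}
$$

coefficientwise, as distributions in $u\in(0,\infty)$. In particular,

$$
\varrho_1'=P_1\varrho,\qquad\varrho_2''=P_2\varrho,\tag{18}
$$

where $P_j$ is a real polynomial in $1/u$ of degree at most $j$.

The derivative of $\varrho_1$ is a locally finite measure, so $\varrho_1$ is absolutely continuous. Since $h>0$, the measure $\varrho$ has a density $f$. Then (18) shows that $\varrho_1$ and $\varrho_2$ have continuous densities $f_1$ and $f_2$.

The open set $O=\{f_1f_2>0\}$ has full $\varrho$-measure. After changes on null sets, $h=f_2/f_1$ and $f=f_1^2/f_2$ on $O$. Repeated use of (18) shows that $f$ and $h$ are smooth and positive on $O$.

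**Vanishing curvature.** We adapt the highest-pole argument of [CN] to formal power series. Put

$$
r=u+th(u),\qquad J=1+th'(u).
$$

Locally in $O$, and for small $t$, the map $u\mapsto r$ carries $f(u)\,du$ to a measure with density $f(u)/J$. Differentiating against test functions shows that the $j$-th $t$-derivative of this density, at fixed $r$ and at $t=0$, is $(-1)^j(fh^j)^{(j)}(r)$. So (17) gives the following identity of Taylor series in $t$, with coefficients in $C^\infty(O)$:

$$
\log f(u)-\log J=\log f(r)+A(t/r)-B(t).
$$

Applying $(r/J)\partial_u$ gives

$$
G:=\frac{rf'(u)}{Jf(u)}-\frac{rth''(u)}{J^2}=\frac{rf'(r)}{f(r)}-\frac trA'(t/r).
$$

The derivations

$$
\mathcal X=\partial_t-\frac hJ\,\partial_u,\qquad\mathcal Y=t\,\partial_t+\frac uJ\,\partial_u
$$

satisfy $\mathcal Xr=0$, $\mathcal Yr=r$ and $\mathcal Y(t/r)=0$. The second expression for $G$ therefore gives $\mathcal X\mathcal YG=0$.

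Now use the first expression. Each derivation raises the power of $1/J$ by at most two. It does so by two only when $\partial_u$ falls on a power of $J$. Since $\partial_uJ=th''$, the leading term of $\mathcal YG$ is $2ur(th'')^2J^{-4}$, and

$$
0=J^6\,\mathcal X\mathcal YG=8uhr\,(th'')^3+J\,\Pi(t,u),
$$

where $\Pi$ is a polynomial in $t$. The right side is a polynomial in $t$ whose coefficients all vanish, so we may substitute any value of $t$.

Where $h'\ne0$, take $t=-1/h'$, so that $J=0$. This gives $h''\,(uh'-h)=0$. If $h''$ were nonzero on an interval, both $h'$ and $uh'-h$ would be strictly monotone there. Each would vanish at most once, which is a contradiction. Thus $h$ is affine on each component of $O$.

**Connectedness.** On $O$ we have $f_1'=P_1f_1/h$. Let $u_*\in(0,\infty)$ be an endpoint of a component. Then $h$ tends to zero at $u_*$ along that component. Otherwise this linear equation would give positive limits for $f_1$ and $f_2=hf_1$, and $u_*$ would belong to $O$.

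A positive affine function on an interval cannot tend to zero at both ends. So if $O$ is disconnected, then

$$
O=(0,u_1)\cup(u_2,\infty),\qquad0<u_1\le u_2<\infty.
$$

The function $h$ vanishes linearly at $u_1$ and $u_2$, and grows linearly at infinity. Integrability of $f=f_1/h$ forces

$$
f_1(u_1)=f_1(u_2)=0,\qquad\liminf_{u\to\infty}f_1(u)=0.
$$

Since $f_1>0$ on $O$, the derivative $f_1'$ takes a negative value, then a positive value, then a negative value, as $u$ increases through $O$. The same is true of $P_1$. This is impossible, because $P_1$ is affine in $1/u$ and hence monotone.

So $O$ is an interval and $h$ is affine on it. The weights are then collinear, contrary to the standing assumption. With Proposition 3, this proves Theorem 1(a) and completes the proof of Theorem 1. ∎
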